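# Divergence sets for the wave equation: a disproof of the Barceló–Bennett–Carbery–Rogers conjecture, and the sharp dimension near s = 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove, in every dimension $n\ge6$, the conjectured formula for the Hausdorff dimension of the set on which a solution of the wave equation can fail to converge to its $H^s$ datum. The counterexample transfers the skew-direction idea of Lucà and Rogers to the light cone. We also prove that the formula is correct in every dimension when $s$ is close to $1/2$. Together, the two results locate the onset of failure at $s=\frac12+\frac1{2n}+O(n^{-2})$, and they determine the dimension for fixed $s$ up to $O(n^{-2})$.

## 1. Introduction

Let $n\ge3$ and $\frac12<s<\frac n2$. Write $e(y)=e^{2\pi iy}$, and fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to 1 near the origin. For $f\in H^s(\mathbb R^n)$ put
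$$Uf(x,t)=e^{it\sqrt{-\Delta}}f(x)=\lim_{i\to\infty}\int\chi(2^{-i}\xi)\hat f(\xi)\,e(x\cdot\xi+t|\xi|)\,d\xi .$$
The *divergence set* of $f$ consists of those $x$ for which this limit fails to exist for some $|t|\le1$, or for which $Uf(x,t)\not\to Uf(x,0)$ as $t\to0$. Let $D_n(s)$ be the supremum of the Hausdorff dimensions of these sets.

The function $Uf$ solves the wave equation with data in $H^s\times H^{s-1}$. Conversely, every such solution has the form $Uf_+(x,t)+Uf_-(x,-t)$ up to a smooth function.

The following conjecture is stated in [HKL] and [DHL], and is attributed to Barceló, Bennett, Carbery and Rogers [BBCR].

**Conjecture.** For all $n\ge3$,
$$D_n(s)=\begin{cases}n+2-4s,&\frac12<s\le1,\\ n-2s,&1\le s<\frac n2.\end{cases}$$

### Previous results

- The planar problem was solved in [BBCR].
- Lucà and Rogers [LR2] proved $D_n(1)<n-1$.
- Ham, Ko and Lee [HKL] proved the conjecture for $n=3$. For $n\ge4$, using estimates from [CHL] and [H], they obtained it for $s\ge\frac{n+1}4$, together with
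$$D_n(s)\le n+1-2s-\frac{2s-1}{n-2},\qquad \tfrac12<s\le\tfrac n4.\tag{1}$$
- In September 2026, Du, Harris and Li [DHL] proved the conjecture for $n=4$ and $\frac12<s\le0.55$.

I know of no earlier lower bound exceeding the conjectured value. I have seen only the abstract and part of the introduction of [DHL], so I make no comparison with any non-sharp bounds it contains.

### New results

**Theorem 1.** Let $4\le k\le n+1$ be an integer, and suppose that
$$0<\alpha-(n-2s)<\min\Big\{\frac{n-1-4s}{k-2},\ 1-\frac{2s}{k-1}\Big\}.\tag{2}$$
Then there are $f\in H^s(\mathbb R^n)$, a sequence $t_l\downarrow0$ and a set $F$ with $\dim F\ge\alpha$ such that every $x\in F$ is a Lebesgue point of $f$ and of each $Uf(\cdot,t_l)$, and
$$\limsup_{l\to\infty}|Uf(x,t_l)|=\infty .$$

Because of the Lebesgue point property, the counterexample does not depend on the summation method used to define $Uf$.

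**Theorem 2.** For all $n\ge3$ and $\frac12<s<\frac n2$,
$$D_n(s)\le\max\Big\{n+2-4s,\ \ n+1-\frac{2n^2s}{n^2-n+1}\Big\}.$$

For $n\ge4$ this improves (1) whenever $s<\frac{n^2-n+1}{4n-2}$.

**Corollary 3.**

(a) For every $n\ge6$, the conjecture is false whenever
$$\frac12+\frac1{2(n-3)}<s<\frac{n-1}4 .$$

(b) For every $n\ge4$, the conjecture is true whenever
$$\frac12<s\le\frac12+\frac{n-1}{2(n^2-2n+2)} .$$
For $n=4$ this is the range $s\le0.65$.

(c) For fixed $s>\frac12$, as $n\to\infty$,
$$D_n(s)=n+1-2s-\frac{2s}n+O_s(n^{-2}).$$

For example, at the energy regularity the conjecture predicts $D_n(1)=n-2$. In fact, for $n\ge6$,
$$n-1-\frac2{n-3}\le D_n(1)\le n-1-\frac{2(n-1)}{n^2-n+1}.$$

*Proof of Corollary 3.* (a) Take $k=n-1$. Both terms of the minimum in (2) are positive when $s<\frac{n-1}4$. The first exceeds $2-2s$ exactly when $(2s-1)(n-5)>0$. The second exceeds $2-2s$ exactly when $s>\frac{n-2}{2(n-3)}$.

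(b) In this range the maximum in Theorem 2 is $n+2-4s$. The matching lower bound is known, and is recovered at the end of Section 3.

(c) Combine Theorem 2 with Theorem 1 for $k=\lfloor n+1-4s\rfloor$. ∎

The conjecture remains undecided for $n\ge4$ at those $s<\frac{n+1}4$ not covered by (a) or (b).

### Method and credit

In their version [LR1] of Bourgain's Schrödinger counterexample [B], Lucà and Rogers take a wave packet in one variable and a sparse lattice of frequencies, as in [BBCRV], in the others. The solution has no cancellation on a lattice in space-time. They then make it travel in a skew direction, chosen so that this lattice has a large projection onto space.

We use the same scheme with integer points of the light cone. A Lorentz boost replaces their Galilean modulation, and the energy proof of Marstrand's projection theorem (see [M]) replaces their ergodic lemma. The use of several wave-packet variables comes from [DKWZ] and [Du]. Lattice points on spheres were used in [LR2], and I recall a conical version for space-time measures in Harris's work on conical averages. Section 2 is what turns a space-time example into a divergence set.

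Theorem 2 uses broad–narrow induction in the manner of [BG], [DZ] and [H]. The new ingredient is Lemma 7. It shows that the null directions in which a fractal measure concentrates on thin plates lie, locally, in a few low-dimensional subspaces. We apply it repeatedly, gaining a better plate condition each time.

Throughout, $d=n+1$.

## 2. From space-time concentration to divergence

Let $\mathcal S_0$ be the class of $f$ with $\hat f\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Write $I_\alpha(\mu)=\iint|x-y|^{-\alpha}\,d\mu(x)\,d\mu(y)$.

We use three standard facts, for $0<\alpha<n$; see [M] and [AH, Chapters 5 and 6].

- On $\mathbb R^n$, $I_\alpha(\mu)=c\int|\hat\mu(\xi)|^2|\xi|^{\alpha-n}\,d\xi$.
- A measure of finite $\alpha$-energy vanishes on sets of dimension less than $\alpha$.
- A function in $H^s$ has Lebesgue points outside a set of dimension at most $n-2s$.

Apply the first fact to $\mu$ multiplied by a unimodular function, and use Cauchy–Schwarz. This gives
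$$\int|h|\,d\mu\lesssim I_\alpha(\mu)^{1/2}\|h\|_{H^s}\qquad\text{if }\alpha\ge n-2s\text{ and }\hat h\in L^1.\tag{3}$$

**Proposition 4.** Let $n-2s<\alpha<n$. Suppose that for every $\eta>0$ there are $f\in\mathcal S_0$ and a probability measure $\nu$ on the closed unit ball of $\mathbb R^{n+1}$ such that
$$|Uf|\ge1\ \text{ on }\operatorname{supp}\nu,\qquad \|f\|_{H^s}^2\,I_\alpha(\nu)<\eta .$$
Then the conclusion of Theorem 1 holds.

*Proof.* **Step 1: the skew direction.** For $v\in\mathbb R^n$ with $|v|\le\frac12$, consider the Lorentz boost
$$\Lambda_v(x,t)=\big(A_v(x-tv),\ (1-|v|^2)^{-1/2}(t-v\cdot x)\big).$$
Here $A_v$ stretches the direction of $v$ by $(1-|v|^2)^{-1/2}$ and fixes $v^\perp$.

Boosts preserve the cone $\{(\xi,|\xi|)\}$. They act on $\xi\ne0$ by diffeomorphisms that are homogeneous of degree one and have Jacobian comparable to 1. Hence $(Uf)\circ\Lambda_v^{-1}=Uf_v$, where $f_v\in\mathcal S_0$ and $\|f_v\|_{H^s}\simeq\|f\|_{H^s}$.

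Since $\alpha<n$,
$$\int_{|v|\le1/2}|x-tv|^{-\alpha}\,dv\lesssim|(x,t)|^{-\alpha}.$$
Indeed, if $|x|\ge|t|$ then $|x-tv|\ge|x|/2$. Otherwise we factor out $|t|^{-\alpha}$ and use local integrability. By Fubini, there is a $v$ for which the image of $\nu$ under $(x,t)\mapsto A_v(x-tv)$ has energy $\lesssim I_\alpha(\nu)$.

Now dilate space-time and translate in time. This changes the norm and the energy by factors that depend only on the dilation. We obtain the following statement.

> For all $\varepsilon,\eta>0$ there are $f\in\mathcal S_0$ and a probability measure $\nu$ supported in $B(0,\varepsilon)\subset\mathbb R^n$, with $\|f\|^2_{H^s}I_\alpha(\nu)<\eta$, such that each $x\in\operatorname{supp}\nu$ has a time $t\in(0,\varepsilon)$ with $|Uf(x,t)|\ge1$.

**Step 2: random translates.** Let $O\subset\mathbb R^n$ be open, and let $\mu$ be a probability measure compactly supported in $O$ with $I_\alpha(\mu)<B$. Given $L,\delta>0$, we claim that there are $g\in\mathcal S_0$, a finite set $T\subset(0,\delta)$, and a probability measure $\mu'$ compactly supported in $O$, such that
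$$\|g\|_{H^s}<\delta,\qquad I_\alpha(\mu')<B,\qquad \max_{t\in T}|Ug(\cdot,t)|>L\ \text{ on }\operatorname{supp}\mu'.$$
The argument is modelled on the proof of Stein's maximal principle.

Fix $B_1$ with $I_\alpha(\mu)<B_1<B$. Take $f,\nu$ from Step 1, with $\varepsilon$ smaller than $\frac12$, $\delta$ and $\operatorname{dist}(\operatorname{supp}\mu,O^c)$. Then $I_\alpha(\nu)\ge1$. Let $J=\lceil I_\alpha(\nu)/\varepsilon\rceil$. Choose $y_1,\dots,y_J$ with law $\mu$ and $c_1,\dots,c_J$ uniform on $[-1,1]$, all independent. Put
$$g=\frac L\varepsilon\sum_{i}c_if(\cdot-y_i),\qquad \tilde\mu=\frac1J\sum_i\nu(\cdot-y_i),$$
and let $Z$ be the closed set $\{x:\sup_{0<t<\varepsilon}|Ug(x,t)|\le L\}$. Then
$$\mathbb E\|g\|_{H^s}^2\le\frac{2L^2\eta}{\varepsilon^3},\qquad \mathbb E\,I_\alpha(\tilde\mu)\le\frac{I_\alpha(\nu)}J+I_\alpha(\mu*\nu)\le\varepsilon+I_\alpha(\mu).$$

Also $\mathbb E\,\tilde\mu(Z)\le\varepsilon$. To see this, fix $x\in\operatorname{supp}\nu$ and condition on all the variables except $c_i$. The event $x+y_i\in Z$ then confines $c_i$ to an interval of length at most $2\varepsilon$.

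Take $\varepsilon$ small, and then $\eta$ small. By Markov's inequality, with positive probability
$$I_\alpha(\tilde\mu)<B_1,\qquad \tilde\mu(Z)<\sqrt\varepsilon,\qquad \|g\|_{H^s}<\delta .$$
Let $\mu'$ be the normalised restriction of $\tilde\mu$ to a compact subset of $Z^c$ of mass at least $1-\sqrt\varepsilon$. Its energy is less than $B$ when $\varepsilon$ is small. Compactness provides the finite set $T$.

**Step 3: iteration.** Start with normalised Lebesgue measure $\mu_0$ on a ball, a bounded neighbourhood $O_0$ of its support, and $B>I_\alpha(\mu_0)$. At stage $i$, apply Step 2 to $\mu_{i-1}$ and $O_{i-1}$ with
$$L_i=i+\sum_{h<i}\|Ug_h\|_\infty,\qquad \delta_i=2^{-i}\Big(1+\sum_{h<i}\#T_h\Big)^{-1}.$$
This yields $g_i,T_i,\mu_i$. Choose an open set $O_i\supset\operatorname{supp}\mu_i$ such that $\overline{O_i}\subset O_{i-1}$ and $\max_{t\in T_i}|Ug_i(\cdot,t)|>L_i$ on $\overline{O_i}$.

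A weak limit point $\mu$ of the $\mu_i$ is a probability measure on $\bigcap_i\overline{O_i}$ with $I_\alpha(\mu)\le B$. Let $f=\sum_i g_i\in H^s$, and list $\bigcup_i T_i$ as a sequence $t_l\downarrow0$.

Since $\alpha>n-2s$, $\mu$-almost every $x$ is a Lebesgue point of $f$ and of every $Uf(\cdot,t_l)$. The limits defining $Uf(x,t_l)$ exist at these points. By (3), the truncated integrals and the partial sums of $\sum_iUg_i(\cdot,t_l)$ have the same limit in $L^1(\mu)$. Also by (3),
$$W(x)=\sum_i\ \sum_{t\in T_1\cup\dots\cup T_{i-1}}|Ug_i(x,t)|$$
satisfies $\int W\,d\mu\lesssim\sum_i2^{-i}$. So for $\mu$-almost every $x$ we have $Uf(x,t_l)=\sum_iUg_i(x,t_l)$ for all $l$, and
$$\max_{t\in T_h}|Uf(x,t)|\ge h-W(x)\longrightarrow\infty\qquad(h\to\infty).$$
A set of full $\mu$-measure has dimension at least $\alpha$. ∎

## 3. Proof of Theorem 1

Put $m=d-k$ and
$$\sigma=\frac{\alpha+\min(\alpha,k)-d}{k}.$$
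Condition (2) says exactly that $0<2s+\alpha-n<\sigma$. It implies $\alpha<n$, $0<\sigma<1$ and $\alpha>m$. For large $R$ let $M=R^{(1-\sigma)/2}$, so that $M\le R^{1/2}$ and $M\to\infty$.

**Integer points on the cone.** Let
$$\mathcal P=\{p\in\mathbb Z^{k-1}:\ |p|\in\mathbb Z\cap[M,2M]\}.$$
We claim that $\#\mathcal P\gtrsim M^{k-2}$. Let $r_h$ count representations as a sum of $h$ squares. For odd $q$, the formulas of Hurwitz and Jacobi [G] give $r_3(q^2)\ge6q$ and $r_4(q)\ge8q$. For $h>4$, choose $h-4$ coordinates to be even and of size at most $q/(2\sqrt h)$, and apply Jacobi's bound to the remainder. Thus $r_h(q^2)\gtrsim q^{h-2}$ for all $h\ge3$ and odd $q$. Take $h=k-1$ and sum over odd $q\in[M,2M]$.

**The datum.** Write $x=(x',x'')\in\mathbb R^m\times\mathbb R^{k-1}$. With a small constant $c>0$, define
$$\Omega=\{|\xi'|\le R^{1/2}\}\times\Big(\frac RM\mathcal P+B(0,1)\Big),$$
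$$X=\Big\{(x,t):\ |x'|\le cR^{-1/2},\ \ (x'',t)\in\Big(\frac MR\mathbb Z^k\cap B(0,c)\Big)+B\Big(0,\frac cR\Big)\Big\}.$$
On the component of $\Omega$ indexed by $p$ we have $|\xi|=\frac RM|p|+O(1)$. Since $(p,|p|)\in\mathbb Z^k$, for $(x,t)\in X$ we get
$$x\cdot\xi+t|\xi|=\frac RM\,(x'',t)\cdot(p,|p|)+O(c)\in\mathbb Z+O(c).$$
Choose a smooth $\hat f$ supported in $\Omega$, with $0\le\hat f\lesssim|\Omega|^{-1}$ and $\int\hat f=2$. There is no cancellation on $X$, so $|Uf|\ge1$ there. Moreover,
$$\|f\|_{H^s}^2\lesssim R^{2s}|\Omega|^{-1}\lesssim R^{2s-m/2}M^{2-k}.\tag{4}$$

**The energy.** Let $\nu$ be normalised Lebesgue measure on $X$. A ball $B_\rho$ of radius $\rho$ satisfies
$$\nu(B_\rho)\lesssim\begin{cases}(R^{1/2}\rho)^m(M\rho)^k,&\rho\le1/R,\\ (R^{1/2}\rho)^m(M/R)^k,&1/R\le\rho\le M/R,\\ (R^{1/2}\rho)^m\rho^k,&M/R\le\rho\le R^{-1/2},\\ \rho^k,&R^{-1/2}\le\rho\le2.\end{cases}$$
Divide by $\rho^\alpha$. Since $m<\alpha<d$, the resulting bound increases on the first interval, decreases on the second, increases on the third, and is monotone on the fourth.

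Its value at $\rho=1/R$ is $H:=R^{\alpha-m/2-k}M^k$. Its maximum on the fourth interval is comparable to $R^{\max(\alpha-k,0)/2}$, which equals $H$ by the choice of $M$. Summing over dyadic $\rho$ gives $I_\alpha(\nu)\lesssim H\log R$. Together with (4),
$$\|f\|_{H^s}^2I_\alpha(\nu)\lesssim R^{2s+\alpha-d}M^2\log R=R^{2s+\alpha-n-\sigma}\log R\longrightarrow0 .$$
Proposition 4 now proves Theorem 1. ∎

**The lower bound in Corollary 3(b).** Let $s<1$ and $n-2s<\alpha<n+2-4s$. Repeat the argument with the Knapp sets
$$\Omega=[R,2R]\times B^{n-1}(0,R^{1/2}),$$
$$X=\{|x_1+t|\le c/R,\ |(x_2,\dots,x_n)|\le cR^{-1/2},\ |t|\le c\}.$$
Now $\|f\|_{H^s}^2\lesssim R^{2s-(n+1)/2}$ and $I_\alpha(\nu)\lesssim R^{(\alpha-1)/2}\log R$. The product tends to zero, so $D_n(s)\ge n+2-4s$.

## 4. Proof of Theorem 2

Fix $0<\alpha<n$ and put
$$b=d-\alpha,\qquad \ell=\min\Big\{\frac{b-1}2,\ \frac{b(n-1)}{n^2}\Big\}\in(0,1).$$
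For $2\le j\le n$ define
$$p_j=\frac{2j}{j-2}\quad(p_2=\infty),\qquad a_2=b-1,\qquad a_j=\frac{b(j-1)}j\quad(j\ge3).$$
Then $a_j/j\ge\ell$ for every $j$, and $b/d\ge\ell$.

Fix a small $\varepsilon>0$. A large integer $K$ will be chosen in terms of $\varepsilon$. Implicit constants may depend on $n,\alpha,\varepsilon$. They depend on $K$ only when we write $\lesssim_K$.

We use two published theorems.

**Cone decoupling** [BD, Theorem 1.2]. Let $j\ge3$. Suppose the $\hat F_i$ are supported in $O(\delta^2)$-neighbourhoods of boundedly overlapping sectors, of aperture $\simeq\delta$, of the cone $\{(\xi,|\xi|):|\xi|\simeq1\}\subset\mathbb R^j$. Then
$$\Big\|\sum_i F_i\Big\|_{p_j}^2\lesssim\delta^{-\varepsilon}\sum_i\|F_i\|_{p_j}^2 .$$

**Multilinear restriction** [BCT, Theorem 1.16 and Lemma 2.2]. Suppose $\hat F_1,\dots,\hat F_d$ are supported in the $R^{-1}$-neighbourhoods of compact smooth hypersurfaces in $\mathbb R^d$ whose unit normals always have determinant bounded away from zero. Then, on any ball $\mathbf B$ of radius $O(R)$,
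$$\int_{\mathbf B}\prod_{i=1}^d|F_i|^{2/n}\le CR^\varepsilon\prod_{i=1}^d\big(R^{-1}\|F_i\|_2^2\big)^{1/n},$$
where $C$ depends on $\varepsilon$ and on the hypersurfaces.

### 4.1 Set-up

For $\omega\in\mathbb R^{n-1}$ let $\gamma(\omega)=(1,\omega,|\omega|^2)\in\mathbb R^d$. The linear isomorphism
$$(y_1,y',y_d)\mapsto(2y',\,y_1-y_d,\,y_1+y_d)\tag{5}$$
takes these vectors to the light cone. So we work with
$$Ef(z)=\int_{[1,2]\times[0,1]^{n-1}}f(\lambda,\omega)\,e(\lambda\gamma(\omega)\cdot z)\,d\lambda\,d\omega,\qquad z=(z_1,z',z_d).$$
By Plancherel, the $L^2$ norm of $Ef$ on each hyperplane $z_d=\text{const}$ is $\lesssim\|f\|_2$.

**Boxes.** For $A\ge1$ put
$$L_{\omega,A}z=\Big(\gamma(\omega)\cdot z,\ \frac{z'+2z_d\omega}A,\ \frac{z_d}{A^2}\Big).$$
Then $\det L_{\omega,A}=A^{-d}$ and $\gamma(\omega+\eta/A)\cdot z=\gamma(\eta)\cdot L_{\omega,A}z$. Consequently
$$L_{\omega,A}L_{\omega_0,K}=L_{\omega_0+\omega/K,\,AK}.\tag{6}$$

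An *$(\omega,A,r)$-box* is a translate of $L_{\omega,A}^{-1}[-r,r]^d$. It has volume $(2Ar)^d$ and is covered by $O(A)$ balls of radius $Ar$. For a measure $\mu$, let $\Phi_\mu(\omega,A,r)$ be the supremum of $\mu(P)/|P|$ over all such boxes $P$. Covering a larger box by smaller ones gives
$$\Phi_\mu(\omega,A,r)\le2^d\,\Phi_\mu(\omega,A_0,r_0)\qquad(A_0\le A,\ r_0\le r).\tag{7}$$

**Classes of measures.** Let $R\ge K^2$. Call $(A,r)$ *$R$-admissible* if $A\ge1$, $r\ge K^2$ and $Ar\le R$. Let $\mathcal W_j(R)$ be the class of measures $\mu$ that are supported in some strip $\{t_0\le z_d\le t_0+R\}$ and satisfy
$$\Phi_\mu(\omega,A,r)\le A^{-a_j}r^{-b}$$
for all $\omega\in[0,1]^{n-1}$ and all $R$-admissible $(A,r)$. Taking $\omega=0$ and $A=1$, we see that such a measure satisfies
$$\mu(B_\rho)\lesssim\rho^{d-b}\qquad(K^2\le\rho\le R).\tag{8}$$

**The inductive quantity.** Partition $\mathbb R^d$ into lattice cubes $Q$ of side $K^2$, and put
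$$S_j(F,\mu)=\sum_Q\mu(Q)^{2/j}\|F\|^2_{L^{p_j}(Q)} .$$
By Hölder's inequality and its converse,
$$S_j(F,\mu)=\sup\Big\{\int|F|^2w^{2/j}\,dz:\ w\ge0,\ \int_Qw=\mu(Q)\text{ for all }Q\Big\}.\tag{9}$$
Let $C_j(R)$ be the least constant such that $S_j(Ef,\mu)\le C_j(R)\|f\|_2^2$ for all $f$ and all $\mu\in\mathcal W_j(R)$. Our goal is
$$C_j(R)\lesssim_K R^{1-\ell+O(\varepsilon)}.\tag{10}$$

We use the usual local constancy estimate. If $F$ is bounded with Fourier support in a fixed ball, then for $q>0$ and every $z\in Q$,
$$\sup_Q|F|^q\lesssim_{K,q}\int|F(z+y)|^q(1+|y|)^{-2d}\,dy.\tag{11}$$
By (8), $\mu(Q)\lesssim_K1$. So (11) and Plancherel give $C_j(R)\lesssim_K1$ for $K^2\le R\le K^4$.

From now on $R\ge K^4$ and $R'=2R/K^2$.

**Caps.** Divide $[0,1]^{n-1}$ into closed cubes $\tau$ of side $1/K$, called caps, and write $f=\sum_\tau f_\tau$ accordingly. A family of caps is *$j$-flat* if some $j$-dimensional linear subspace of $\mathbb R^d$ meets $\gamma(\tau)$ for every $\tau$ in the family.

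There are finitely many families, and caps are compact. Hence there is $\kappa=\kappa(K)>0$ with the following property.

> **(T)** If a family is not $j$-flat, then for any choice of points $\omega_\tau\in\tau$, some $j+1$ of the vectors $\gamma(\omega_\tau)$ have wedge product of norm at least $\kappa$.

### 4.2 Three lemmas

**Lemma 5 (Lorentz rescaling).** Let $\mu$ be supported in a strip of width $R$. Suppose that $\Phi_\mu(\omega,A,r)\le HA^{-a_j}r^{-b}$ for all $\omega\in\tau$ and all $R$-admissible $(A,r)$. Then
$$\sup_yS_j\big(Ef_\tau(\cdot+y),\mu\big)\lesssim H^{2/j}K^{2-2\ell}\,C_j(R')\,\|f_\tau\|_2^2 .$$

*Proof.* Translating $Ef_\tau$ multiplies $f_\tau$ by a unimodular function, so we may take $y=0$.

Let $w$ be as in (9). It is supported in a strip of width $2R$. When $r\ge K^2$, the cubes $Q$ that meet a box lie in a bounded dilate of that box. Hence $\Phi_w\lesssim\Phi_\mu$ for admissible parameters.

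Write $\tau=\omega_0+K^{-1}[0,1]^{n-1}$, and put
$$\tilde w=w\circ L_{\omega_0,K}^{-1},\qquad g(\lambda,\omega)=f(\lambda,\omega_0+\omega/K).$$
If $(A,r)$ is $R'$-admissible, then $(AK,r)$ is $R$-admissible. So (6) shows that $cH^{-1}K^{a_j}\tilde w\in\mathcal W_j(R')$, with $c>0$ independent of $K$. Changing variables and using (9),
$$\int|Ef_\tau|^2w^{2/j}=K^{3-n}\int|Eg|^2\tilde w^{2/j}\lesssim K^{3-n}(HK^{-a_j})^{2/j}C_j(R')\|g\|_2^2 .$$
Finally, $\|g\|_2^2=K^{n-1}\|f_\tau\|_2^2$ and $a_j/j\ge\ell$. ∎

The next lemma is a form of narrow decoupling for the cone; compare [H].

**Lemma 6.** If $2\le j\le n$ and $\mathcal F$ is $j$-flat, then for every $Q$,
$$\Big\|\sum_{\tau\in\mathcal F}Ef_\tau\Big\|^2_{L^{p_j}(Q)}\lesssim K^\varepsilon\sum_\tau\sum_{u\in\mathbb Z^d}(1+|u|)^{-2d}\,\|Ef_\tau\|^2_{L^{p_j}(Q+K^2u)} .$$

*Proof.* Let $\varphi_Q$ be a Schwartz function adapted to $Q$, with $|\varphi_Q|\ge1$ on $Q$ and Fourier support in $B(0,K^{-2})$. It suffices to decouple the functions $\varphi_QEf_\tau$, $\tau\in\mathcal F$, in $L^{p_j}(\mathbb R^d)$.

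Apply (5) and a spatial rotation. The caps become subsets of $\mathbb S^{n-1}$ of diameter $\simeq1/K$, and each ball of radius $1/K$ meets $O(1)$ of them. Those in $\mathcal F$ all meet a sphere
$$\{(\rho y,c,0):y\in\mathbb S^{j-2}\}\subset\mathbb R^{j-1}\times\mathbb R\times\mathbb R^{n-j},\qquad c=\sqrt{1-\rho^2}.$$
If $j=2$ or $\rho\lesssim1/K$, there are $O(1)$ such caps and the claim is trivial.

Otherwise $\delta=(\rho K)^{-1}$ is small. Define the linear map $T:\mathbb R^d\to\mathbb R^j$ by
$$T(x,h,x^*,\zeta)=\Big(\frac x\rho,\ \frac{\zeta-ch}{\rho^2}\Big).$$
Let $(x,h,x^*)$ be a unit vector within $O(1/K)$ of $(\rho y,c,0)$. Then $|x^*|\lesssim1/K$ and $|h-c|\lesssim\rho/K$. (For $\rho\le\frac12$, the second bound follows from $h^2-c^2=\rho^2-|x|^2-|x^*|^2$.) Therefore $T(x,h,x^*,1)=(y,1)+O(\delta)$, and
$$\frac{(1-ch)^2}{\rho^4}-\frac{|x|^2}{\rho^2}=\frac{(h-c)^2+\rho^2|x^*|^2}{\rho^4}=O(\delta^2).$$
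Also $\|T\|K^{-2}\lesssim\delta^2$.

So $T$ maps the Fourier supports into $O(\delta^2)$-neighbourhoods of boundedly overlapping sectors, of aperture $\simeq\delta$, of the cone in $\mathbb R^j$. Apply cone decoupling on each translate of the range of $T^*$, and integrate over the translates using Minkowski's inequality. ∎

Lemmas 5 and 6 combine as follows. If $\mu\in\mathcal W_j(R)$ and each $Q$ is assigned a $j$-flat family $\mathcal F(Q)$, possibly empty, then
$$\sum_Q\mu(Q)^{2/j}\Big\|\sum_{\tau\in\mathcal F(Q)}Ef_\tau\Big\|_{L^{p_j}(Q)}^2\lesssim K^{2-2\ell+\varepsilon}C_j(R')\|f\|_2^2.\tag{12}$$

**Lemma 7 (heavy directions are flat).** Let $2\le j\le n-1$ and $\mu\in\mathcal W_j(R)$. To each $Q$ one can assign a family $\mathcal B(Q)$ of caps, which is a union of at most $(1+1/\varepsilon)^2$ $j$-flat families, with the following property. If $\mu_\tau$ is the restriction of $\mu$ to the cubes $Q$ with $\tau\notin\mathcal B(Q)$, then
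$$\Phi_{\mu_\tau}(\omega,A,r)\lesssim_KR^{2d\varepsilon}A^{-a_{j+1}}r^{-b}$$
for all $\omega\in\tau$ and all $R$-admissible $(A,r)$.

*Proof.* It suffices to treat a single pair $(A,r)$, using one flat family for each cube and without the factor $R^{2d\varepsilon}$. We then take the union of these families over the admissible pairs $(R^{\varepsilon i},K^2R^{\varepsilon i'})$ with integers $i,i'\ge0$, and apply (7).

So fix $(A,r)$, and put
$$a=a_{j+1}=\frac{bj}{j+1},\qquad \Lambda=A^{n-a}r^{d-b}.$$
Group the cubes $Q$ into large cubes $\mathbf Q$ of side between $Ar$ and $2Ar$. A *plate* in $\mathbf Q$ with direction $\omega$ is the union of those $Q\subset\mathbf Q$ that meet a set $\{|\gamma(\omega)\cdot z-h|\le r\}$, where $h\in\mathbb R$. A plate has thickness $O(r)$.

An $(\omega,A,r)$-box is covered by $O(A)$ plates with direction $\omega$, and $A\Lambda/(Ar)^d=A^{-a}r^{-b}$. So it is enough to arrange that
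$$\mu_\tau(\Pi)\lesssim_K\Lambda\quad\text{for every plate $\Pi$ with direction in $\tau$.}\tag{13}$$

*Selection.* Fix $\mathbf Q$. For each $\tau$ separately, select plates with direction in $\tau$ one after another, for as long as possible. We require each new plate to contain $\mu$-mass greater than $\Lambda$ outside the plates already selected for $\tau$. By (8), the number of plates selected for each $\tau$ is at most
$$\mu(\mathbf Q)/\Lambda\lesssim A^{1-b+a}=A^{1-b/(j+1)}.\tag{14}$$
Let $\mathcal F(Q)$ be the family of caps $\tau$ such that $Q$ lies in a plate selected for $\tau$. Set $\mathcal B(Q)=\mathcal F(Q)$ if this family is $j$-flat, and $\mathcal B(Q)=\emptyset$ otherwise.

*Verification of (13).* Let $\Pi\subset\mathbf Q$ be a plate with direction $\omega\in\tau$. The cubes $Q\subset\Pi$ with $\tau\notin\mathcal F(Q)$ have total mass at most $\Lambda$, because the selection stopped.

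For every other cube $Q$ contributing to $\mu_\tau(\Pi)$, the family $\mathcal F(Q)$ is not $j$-flat. By (T), $Q$ lies in $j+1$ selected plates whose normals have wedge product of norm at least $\kappa$. By the exchange lemma and compactness, one of these normals can be replaced by $\gamma(\omega)$ so that the wedge product still has norm $\gtrsim_K1$.

Thus $Q$ lies in the intersection of $\Pi$ with $j$ selected plates, and these $j+1$ plates are quantitatively transverse. Such an intersection is covered by $\lesssim_KA^{d-j-1}$ balls of radius $r$. By (8) and (14), the total mass of these cubes is
$$\lesssim_K A^{j(1-b/(j+1))}\,A^{d-j-1}\,r^{d-b}=A^{n-a}r^{d-b}=\Lambda .$$
This proves (13). ∎

### 4.3 The induction

**The case $2\le j\le n-1$.** Let $\mu\in\mathcal W_j(R)$. On each $Q$, split $Ef$ into the caps inside and outside $\mathcal B(Q)$.

Subfamilies of flat families are flat. So the first part is a sum over $O(1)$ disjoint flat families, and (12) applies to each.

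The second part contributes $\lesssim_K\sum_\tau S_j(Ef_\tau,\mu_\tau)$. Since $\mu(Q)\lesssim_K1$, we have $\mu(Q)^{2/j}\lesssim_K\mu(Q)^{2/(j+1)}$. Together with (11), this gives
$$S_j(Ef_\tau,\mu_\tau)\lesssim_K\sup_yS_{j+1}\big(Ef_\tau(\cdot+y),\mu_\tau\big).$$
By Lemma 7, we may now apply Lemma 5 with $j+1$ in place of $j$. We obtain
$$C_j(R)\le C\,K^{2-2\ell+\varepsilon}C_j(R')+C_KR^{2d\varepsilon}C_{j+1}(R'),\tag{15}$$
where $C$ is independent of $K$.

**The case $j=n$.** Let $\mu\in\mathcal W_n(R)$. Subdivide the caps into cubes $\theta$, so small that moving each $\omega_i$ within its cube changes $\det(\gamma(\omega_1),\dots,\gamma(\omega_d))$ by less than $\kappa/2$. Let $\Theta=O_K(1)$ be the number of these cubes.

Call $\theta$ *significant* at $Q$ if
$$\|Ef_\theta\|_{L^{p_n}(Q)}\ge(2\Theta)^{-1}\|Ef\|_{L^{p_n}(Q)},$$
and let $\mathcal F(Q)$ consist of the caps containing a significant $\theta$. By the triangle inequality,
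$$\|Ef\|_{L^{p_n}(Q)}\le2\Big\|\sum_{\tau\in\mathcal F(Q)}Ef_\tau\Big\|_{L^{p_n}(Q)} .$$
So the cubes with $\mathcal F(Q)$ $n$-flat are handled by (12).

For any other $Q$, property (T) gives significant $\theta_1,\dots,\theta_d$ on which the determinant has modulus at least $\kappa/2$, and
$$\|Ef\|^2_{L^{p_n}(Q)}\lesssim_K\prod_{i=1}^d\sup_Q|Ef_{\theta_i}|^{2/d}.$$
The normal to the cone at $\lambda\gamma(\omega)$ is $(|\omega|^2,-2\omega,1)$, a fixed invertible linear image of $\gamma(\omega)$. The corresponding $d$ pieces of the cone are therefore transverse. There are $O_K(1)$ such tuples, so we may fix one.

Group the cubes meeting the strip into boundedly overlapping balls $\mathbf B$ of radius $\simeq R$. Put $F_i=\varphi_{\mathbf B}Ef_{\theta_i}$, where $\varphi_{\mathbf B}$ is a Schwartz function adapted to $\mathbf B$, with modulus at least 1 there and Fourier support in $B(0,1/R)$.

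Apply Hölder's inequality, then (11) with $q=2/n$, then multilinear restriction to translates of the $F_i$. Using also $\mu(Q)\lesssim_K1$ and (8), we get
$$\begin{aligned}\sum_{Q\subset\mathbf B}\mu(Q)^{2/n}\prod_i\sup_Q|F_i|^{2/d}&\le\Big(\sum_{Q\subset\mathbf B}\mu(Q)^{2d/n}\Big)^{1/d}\Big(\sum_{Q\subset\mathbf B}\prod_i\sup_Q|F_i|^{2/n}\Big)^{n/d}\\&\lesssim_KR^{1-b/d+\varepsilon}\sum_iR^{-1}\|F_i\|_2^2 .\end{aligned}$$
By Plancherel, $\sum_{\mathbf B}\|\varphi_{\mathbf B}Ef_\theta\|_2^2\lesssim R\|f\|_2^2$. Since $b/d\ge\ell$, we conclude that
$$C_n(R)\le C\,K^{2-2\ell+\varepsilon}C_n(R')+C_KR^{1-\ell+\varepsilon}.\tag{16}$$

**Closing the induction.** Choose $K$ so large that
$$C\,K^{2-2\ell+\varepsilon}(2/K^2)^{1-\ell+\varepsilon}\le\tfrac12 .$$
Induction on $R$ in (16) gives $C_n(R)\lesssim_KR^{1-\ell+\varepsilon}$. The same induction in (15), for $j=n-1,\dots,2$ in turn, gives
$$C_j(R)\lesssim_KR^{1-\ell+\varepsilon+2d(n-j)\varepsilon}.$$
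This proves (10).

### 4.4 Conclusion

Let $\mu$ be a measure on a ball of radius $O(R)$ in $\mathbb R^d$, with $\mu(B_\rho)\le\rho^\alpha$ for all balls. An $(\omega,A,r)$-box has mass $\lesssim A(Ar)^\alpha$, so $\Phi_\mu(\omega,A,r)\lesssim A^{-a_2}r^{-b}$. Thus a constant multiple of $\mu$ lies in $\mathcal W_2(CR)$. By (10), for every $\varepsilon>0$,
$$\int|Ef|^2\,d\mu\le S_2(Ef,\mu)\lesssim R^{1-\ell+\varepsilon}\|f\|_2^2 .\tag{17}$$

Now let $\nu$ be a measure on a unit ball of $\mathbb R^n$ with $\nu(B_\rho)\le\rho^\alpha$, and let $t(x)\in[-1,1]$ be Borel. The image of $R^\alpha\nu$ under $x\mapsto R(x,t(x))$ is a measure of the kind just considered.

Suppose that $\hat f$ is supported in $\{|\xi|\simeq R\}$. Rescale by $R$ and split the annulus into $O(1)$ pieces. After a rotation, a bounded dilation and the map (5), each piece is covered by (17). This gives
$$\int\sup_{|t|\le1}|Uf(x,t)|^2\,d\nu(x)\lesssim R^{n-\alpha}R^{1-\ell+\varepsilon}\|f\|_2^2=R^{b-\ell+\varepsilon}\|f\|_2^2.\tag{18}$$

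Suppose that $\alpha<n$ exceeds the maximum in Theorem 2. This is equivalent to
$$2s>b-\ell=\max\Big\{\frac{b+1}2,\ \frac{b(n^2-n+1)}{n^2}\Big\}.$$
Let $f\in H^s$, and let $f=\sum_{i\ge0}f_i$ be the Littlewood–Paley decomposition determined by $\chi$. The function $Uf_0$ is bounded and continuous. By (18), the Borel set
$$\Big\{x:\ \sum_i\sup_{|t|\le1}|Uf_i(x,t)|=\infty\Big\}$$
is null for every such $\nu$. By Frostman's lemma it has dimension at most $\alpha$.

Outside this set, $\sum_iUf_i(x,t)$ converges uniformly for $|t|\le1$. So $Uf(x,t)$ exists there and is continuous in $t$. Hence $D_n(s)\le\alpha$, which proves Theorem 2. ∎
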